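# How does the hypersurface through random points fluctuate? A central limit theorem for random Calabi–Yau potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be an ample line bundle on a compact complex manifold, and let $N=\dim H^0(L^k)$. Almost surely, exactly one divisor of $L^k$ passes through $N-1$ independent random points. Berman proposed the averaged logarithm of its defining section as an explicit formula for the solution of the Calabi–Yau equation. On the Riemann sphere this logarithm is a sum of independent terms. In higher dimension there is no such formula, and the size and law of its fluctuations were unknown. We prove that, in every dimension, the centered potential is asymptotically linear in the empirical measure of the points. This yields (1) exact variance asymptotics, (2) central limit theorems with a polynomial rate for the potential and the hypersurface, and (3) a log-correlated Gaussian limit on every polarized surface. In particular, the log-modulus of the equation of the plane curve of degree $k$ through $k(k+3)/2$ uniform points converges, without rescaling, to a log-correlated field in four real dimensions.

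## 1 Introduction

### 1.1 Motivation

Yau's theorem produces a Kähler metric with any prescribed volume form $\mu$, but gives no formula for it. Berman (2017, Conjecture 6.1) proposed one. Draw $N-1$ independent points from $\mu$, find the section $s$ of $L^k$ that vanishes at them, and average $k^{-1}\log|s|^2$ over the sample. After normalization, the result should converge to the Calabi–Yau potential.

Each sample requires only the solution of a linear system, so one would like to know how far a single sample lies from the average. The same question arises without any Kähler geometry: how does the plane curve through the maximal number of random points fluctuate?

On $\mathbb P^1$ we have $s(x)=\prod_i(x-x_i)$, and the classical central limit theorem gives the answer. In higher dimension, $s$ is a multivariate Vandermonde determinant that does not factor. Moving one point moves the whole hypersurface. Bounded-difference inequalities do not even show that the variance tends to zero.

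### 1.2 Our contribution

We determine the fluctuations for every polarized manifold and every smooth positive volume form. Write $u_k$ for the random potential and $\Delta$ for the Laplacian of the Calabi–Yau metric. Informally,
$$
u_k-\mathbb Eu_k=\Delta^{-1}\Big(\frac1N\sum_i(\delta_{x_i}-\mu)\Big)+O\big(k^{-c}N^{-1/2}\big).
$$
The first term on the right solves the linearized Calabi–Yau equation whose source is the sampling error. Thus, on the scale of the central limit theorem, interpolation through the points solves that linear equation.

### 1.3 Related work

| | Present work | Berman (2017, 2023) | Shiffman–Zelditch (2010) | Shiffman–Zelditch–Zhong (2011) |
|---|---|---|---|---|
| Source of randomness | points | points | coefficients | coefficients |
| Prescribed zeros | $N-1$ | $N-1$ | none | a fixed number |
| Limit of the mean | ✓ | conjectured; conditional | ✓ | ✓ |
| Variance and central limit theorem | ✓ | – | ✓ | – |

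*Table 1: Results on random divisors in arbitrary dimension.*

The closest earlier work is Berman's. Berman (2017) proves a large deviation principle for points weighted by a positive power of the determinant, and states the conjecture above for independent points. Berman (2023) derives that conjecture from a zero-free hypothesis on a partition function. Berman (2019) describes the connection with interpolation. These papers concern the first-order limit. We need that limit with a rate, and since we know of no published unconditional proof, we include one.

For sections with Gaussian coefficients, asymptotic normality is due to Sodin and Tsirelson (2004) in one variable and to Shiffman and Zelditch (2010) for divisors. Guo (2026) treats higher codimension. Shiffman, Zelditch and Zhong (2011) compute the expected zeros after conditioning on a fixed number of points. These arguments rely on Gaussian structure, which our section lacks.

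Fluctuations of determinantal processes are studied by Rider and Virág (2007), Berman (2018) and Wu (2026). Our points are independent, but they become determinantal once we condition on the hypersurface.

### 1.4 Structure of the paper

Section 2 fixes the notation and Section 3 states the results. We discuss them in Section 4, outline the method in Section 5 and give examples in Section 6. Section 7 concludes. The proofs are in Appendices A–E.

## 2 Setup, assumptions and notation

### 2.1 Setup and assumptions

Let $X$ be a connected compact complex manifold of dimension $n\ge1$. Let $L$ be an ample line bundle and $\mu$ a smooth positive volume form of mass one. We make no other assumptions.

By Yau (1978), $L$ has a Hermitian metric $h$ whose curvature $\omega=-i\partial\bar\partial\log h$ is Kähler and satisfies $\omega^n/\int\omega^n=\mu$. All pointwise norms are taken with respect to $h$ and $\omega$. For large $k$, put
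$$V=H^0(X,L^k),\qquad N=\dim V\asymp k^n .$$
For nonzero $s\in V$, let $Z_s$ be its divisor and set
$$
\varphi_s=\frac1k\Big(\log|s|^2-\int\log|s|^2\,d\mu\Big).
$$

Let $x_1,\dots,x_{N-1}$ be independent with law $\mu$. Almost surely, the section $s$ vanishing at these points is unique up to a scalar. We write $\varphi_k=\varphi_s$ and $Z_k=Z_s$.

**Remark 1.** The construction does not require knowing $h$. Let $h_0$ be any smooth metric, and scale $h$ so that $h=h_0e^{-u}$ with $\int u\,d\mu=0$. Then $u$ is the Calabi–Yau potential. Using $h_0$ in the definition of $\varphi_k$ gives the computable function $u_k=u+\varphi_k$. So $\varphi_k$ is the error of the random approximation.

### 2.2 Additional notation

We write $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ for the norms and inner product of $\mu$, and $H^r$ for the Sobolev spaces. A *unit* section has $L^2(\mu)$ norm one.

Let $\Delta=\omega^{p\bar q}\partial_p\partial_{\bar q}$, and let $G=(-\Delta)^{-1}$ on mean-zero functions. Let $e_1,e_2,\dots$ be real orthonormal eigenfunctions of $-\Delta$ with eigenvalues $\lambda_a>0$. For real $v$, $\nabla v$ denotes the $(1,0)$-gradient, so that $\|\nabla v\|_2^2=\langle v,-\Delta v\rangle$. On sections, $\nabla$ is the Chern connection.

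The limiting field is
$$\Gamma=\sum_a\lambda_a^{-1}\zeta_ae_a,$$
where the $\zeta_a$ are independent standard normal variables.

The constants $c,C>0$ depend only on $(X,L,\mu)$ and may change from line to line. A quantity is *negligible* if it is $O(k^{-A})$ for every $A$.

## 3 Main results

### 3.1 Control over the linearization error

**Theorem 2.** For every real mean-zero $g\in H^{n+2}$,
$$
\mathbb E\Big|\langle\varphi_k-\mathbb E\varphi_k,\,g\rangle+\frac1N\sum_{i=1}^{N-1}Gg(x_i)\Big|^2\le\frac{Ck^{-c}}N\,\|g\|_{H^{n+2}}^2 .
$$

### 3.2 Fluctuations of the potential

**Theorem 3.** For every $r>2n+2$, the field $\sqrt N(\varphi_k-\mathbb E\varphi_k)$ converges in law to $\Gamma$ in $H^{-r}$. For real mean-zero $g$ with $\|g\|_{H^{n+2}}\le1$,
$$
\big|N\operatorname{Var}\langle\varphi_k,g\rangle-\|Gg\|_2^2\big|\le Ck^{-c}.
$$
The 1-Wasserstein distance between $\sqrt N\langle\varphi_k-\mathbb E\varphi_k,g\rangle$ and $\mathcal N(0,\|Gg\|_2^2)$ is also at most $Ck^{-c}$.

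### 3.3 Fluctuations of the hypersurface

**Theorem 4.** Let $\chi$ be a smooth real $(n-1,n-1)$-form, and define $g_\chi$ by $g_\chi\mu=i\partial\bar\partial\chi$. Then, with convergence of variances,
$$
\frac{2\pi\sqrt N}{k}\Big(\int_{Z_k}\chi-\mathbb E\int_{Z_k}\chi\Big)\Longrightarrow\mathcal N\big(0,\|Gg_\chi\|_2^2\big).
$$
If $\nu_k$ is the normalized volume measure of $Z_k$ and $f$ is smooth and real, then
$$
\sqrt N\big(\nu_k(f)-\mathbb E\nu_k(f)\big)\Longrightarrow\mathcal N\big(0,\operatorname{Var}_\mu(f)/n^2\big).
$$

### 3.4 Control over the mean

The following first-order statement is a step in the proof.

**Proposition 5.** $\mathbb E\|\varphi_k\|_1\le Ck^{-c}$. In particular $\mathbb Eu_k\to u$ in $L^1$, which is Berman's formula.

## 4 Discussion of the results

### 4.1 Dependence on the dimension

When $g_\chi\ne0$, the variance of $\int_{Z_k}\chi$ has order $k^{2-n}$. For Gaussian sections it has order $k^{-n}$ (Shiffman and Zelditch, 2010), which is smaller by a factor $k^2$. Dimension two is critical in our model, because there $\log|s|^2$ fluctuates at order one.

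### 4.2 The hypersurface follows its points

Apply Theorem 2 with $g=\Delta f$. It shows that the fluctuation of $\nu_k$ is asymptotically $1/n$ times the fluctuation of the empirical measure. This factor does not depend on $X$, $L$ or $\mu$.

### 4.3 Centering

The theorems are centered at the mean. Proposition 5 bounds the mean, but does not determine it at the scale $N^{-1/2}$. In the examples of Sections 6.2 and 6.3, symmetry removes the need to center.

## 5 Our proof techniques

We reveal the points one at a time. The martingale increments of $\langle\varphi_k,g\rangle$ have the form $-D_jg(x)$, where $D_j$ is a random operator. The task is to show that $D_j\approx G/N$.

**An exact formula.** The first $N-2$ points determine a pencil of divisors, and $D_j$ is an averaged Dirichlet form on that pencil. Given $s$, the points form a determinantal process on $Z_s$. Together these facts bound $D_j$ from above. They give the correct order of the variance, up to logarithms.

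**The constant.** The mean of $D_j$ is determined by how well the normal component of a gradient field along $Z_s$ can be approximated by a holomorphic deformation of $Z_s$. We construct such a deformation from the prequantization operator $\nabla_{\nabla v}+kv$ (compare Tuynman, 1987), using an $L^2$ estimate with a weight singular along $Z_s$.

**Concentration.** The Pauli inequality holds for every antisymmetric wave function. It therefore survives multiplication of a Slater determinant by an arbitrary symmetric phase. We use $D_j$ itself to build the phase, and Fourier inversion then shows that $D_j$ is nearly deterministic.

## 6 Example applications

### 6.1 Surfaces give a log-correlated field

If $n=2$, then $k^2/N\to2/L^2$, where $L^2$ is the self-intersection number. By Theorem 3, $k(\varphi_k-\mathbb E\varphi_k)$ converges to $(2/L^2)^{1/2}\Gamma$.

At the center of normal coordinates, $\Delta=\frac14\Delta_{\mathbb R^4}$ and $\mu=2(\pi^2L^2)^{-1}d^4x$. Since $\Delta_{\mathbb R^4}^2(-\log|x|)=8\pi^2\delta_0$, the limiting covariance is
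$$-2\log\operatorname{dist}(x,y)+O(1).$$
The coefficient is the same on every polarized surface, including K3 surfaces with their Ricci-flat metrics.

### 6.2 Plane curves through uniform points

Take $X=\mathbb P^2$, $L=\mathcal O(1)$ and the Fubini–Study volume. Then $N-1=k(k+3)/2$, and unitary invariance gives $\mathbb E\varphi_k=0$. Hence
$$\log|s|^2-\int\log|s|^2d\mu\ \Longrightarrow\ \sqrt2\,\Gamma .$$
The coefficients of $\log|s|^2$ in an orthonormal basis of harmonics are asymptotically independent and normal. In degree $\ell\ge1$ their limiting variance is $2/(\ell(\ell+2))^2$.

### 6.3 Abelian varieties

Let $X$ be an abelian variety and $\mu$ its Haar measure. Translations by $k$-torsion points preserve $L^k$, so they preserve $\mathbb E\varphi_k$. Its Fourier coefficients therefore vanish at frequencies below $ck$, and $\|\mathbb E\varphi_k\|_{H^{-r}}=O(k^{-r})$. It follows that $\sqrt N(u_k-u)\Longrightarrow\Gamma$.

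## 7 Conclusions and future work

The hypersurface through independent points has Gaussian fluctuations governed by the linearized Calabi–Yau equation. We have not optimized the exponent $c$ or the Sobolev index. It would be interesting to find the leading term of $\mathbb E\varphi_k$ in general. On surfaces, one may also ask whether powers of $|s|$ converge to Gaussian multiplicative chaos.

## Appendix A. Preliminary facts

We use the following published results.

**(F1)** If $S_1,\dots,S_N$ is an orthonormal basis of $V$, then $\sum_\alpha|S_\alpha|^2=N(1+O(1/k))$ uniformly (Zelditch, 1998). In particular, $1\le\sup|s|^2\le2N$ for unit $s$.

**(F2)** Let $p\le0$ be plurisubharmonic on $B(0,6)\subset\mathbb C^n$, with $\sup_{B(0,1)}p\ge-1$. Then $\int_{B(0,1)}e^{-cp}\le C$ (Hörmander, 1990, Theorem 4.4.5, after recentering).

**(F3)** Suppose that a possibly singular metric on a line bundle over $X$ has curvature $\Theta$, with $\Theta+\operatorname{Ric}\omega\ge A\omega$ and $A>0$. Then every $\bar\partial$-closed $(0,1)$-form $\alpha$ with values in the bundle and finite $L^2$ norm equals $\bar\partial F$ for some $F$ with $\int|F|^2d\mu\le A^{-1}\int|\alpha|^2d\mu$ (Demailly, 1982).

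**(F4)** Let $m$ be the normalized volume of a compact Riemannian manifold, and let $Q_t$ be the heat evolution of a probability measure $Q$. For $0<t\le1$, $\mathrm{KL}(Q_t\|m)\le Ct^{-1}W_2^2(Q,m)$, where $C$ depends only on a lower Ricci bound (Bobkov, Gentil and Ledoux, 2001).

**(F5)** Let $d_l$ be martingale differences with conditional variances $v_l$, and let $p\ge2$. Then (Burkholder, 1973)
$$\mathbb E\Big|\sum d_l\Big|^p\le C_p\Big(\mathbb E\Big(\sum v_l\Big)^{p/2}+\sum\mathbb E|d_l|^p\Big).$$

We also use elliptic regularity, standard heat kernel bounds, and the polynomial growth of the eigenvalue counting function and of the norms $\|e_a\|_{C^2}$.

**Lemma 6.** Put $\delta_s=\|\varphi_s\|_1^{1/(n+1)}$. Uniformly in $k$ and $s$,
$$\delta_s\le C,\qquad\sup\varphi_s\le C\delta_s,\qquad\int e^{c|\varphi_s|/\delta_s}d\mu\le C .$$
Moreover $\|\varphi_s-e^{\tau\Delta}\varphi_s\|_1\le2n\tau$, and $\|\nabla\varphi_s\|_q\le C$ for some $q>1$.

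*Proof.* We have $\omega+i\partial\bar\partial\varphi_s\ge0$, so $(\Delta\varphi_s+n)\mu$ is a positive measure of mass $n$. This gives the heat estimate. Green's formula then bounds $\|\varphi_s\|_1$ and $\|\nabla\varphi_s\|_q$.

Cover $X$, with bounded overlap, by coordinate balls of radius $c\sqrt{\delta_s}$. On a fixed dilate of each ball, $\omega$ has a potential of size $O(\delta_s)$, and the average of $|\varphi_s|$ is $O(\delta_s)$. The submean inequality gives the upper bound, and (F2) gives the exponential moment. ∎

**Lemma 7.** On a compact Kähler manifold, let $p\ge0$ be continuous with $\Delta p\le A$. For $\tau>0$ and bounded real $f\in H^1$,
$$\int_{\{p\le\tau\}}f^2|\nabla p|^2\le16\tau^2\int|\nabla f|^2+8A\tau\int f^2 .$$

*Proof.* Let $I=\int f^2|\nabla\log(p+\tau)|^2$. For smooth $p$, testing $\Delta p\le A$ against $f^2/(p+\tau)$ gives
$$I\le2\sqrt I\,\|\nabla f\|_2+(A/\tau)\|f\|_2^2.$$
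Hence $I\le4\|\nabla f\|_2^2+(2A/\tau)\|f\|_2^2$. Heat smoothing and lower semicontinuity extend this to continuous $p$. Finally, multiply by $4\tau^2$. ∎

**Lemma 8 (Pauli inequality).** Let $\Psi$ be an antisymmetric $L^2$ section in $m$ variables, and let $t$ be an $L^2$ section in one variable. Then
$$m\int\Big|\int t(x)\overline{\Psi(z,x)}\,dx\Big|^2dz\le\|t\|^2\|\Psi\|^2 .$$
If $\Psi$ is the normalized Slater determinant of an $m$-dimensional subspace, the left side equals the squared norm of the projection of $t$ onto that subspace.

*Proof.* Let $P_i$ project the $i$th variable onto $\mathbb Ct$. Antisymmetry gives $P_iP_l\Psi=0$ for $i\ne l$. Therefore $\sum_i\|P_i\Psi\|^2\le\|\Psi\|^2$, which is the inequality. The equality follows by expanding the determinant in its last variable. ∎

## Appendix B. The martingale and its exact representation

### B.1 Conditioning on the hypersurface

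For unit $s$ with $Z_s$ smooth, define a measure on $Z_s$ by
$$m_s=\lim_{\epsilon\to0}\epsilon^{-2}\mathbf 1_{\{|s|<\epsilon\}}\,\mu .$$
Write $\langle\cdot,\cdot\rangle_s$ and $\|\cdot\|_s$ for the inner product and norm of $L^2(m_s)$. The space $H_s=V|_{Z_s}\cong V/\mathbb Cs$ has dimension $N-1$. Let $\Pi$ be the orthogonal projection onto it.

**Lemma 9.** Almost surely $Z_k$ is smooth. Given $[s]$, the points $(x_1,\dots,x_{N-1})$ have density $|\Psi_s|^2$ with respect to $m_s^{\otimes(N-1)}$, where $\Psi_s$ is the normalized Slater determinant of $H_s$.

*Proof.* Consider the configurations that impose independent conditions and determine a smooth divisor. They form a Zariski open set, which is nonempty by Bertini's theorem. On this set we use the double fibration argument of Shub and Smale (1993).

Let $J(x)=|\det(S'_\alpha(x_i))|^2$, where $(S'_\alpha)$ is an orthonormal basis of $s^\perp\subset V$. Let $ds$ be the Fubini–Study measure on $\mathbb P(V)$. For fixed $x$, the set of unit sections with $|s(x_i)|<\epsilon$ for all $i$ has measure $(c_N+o(1))\epsilon^{2N-2}/J(x)$. Integrating in the other order, by the coarea formula, gives
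$$\mu^{\otimes(N-1)}(dx)=c_N^{-1}J(x)\,m_s^{\otimes(N-1)}(dx)\,ds .$$
For fixed $s$, $J$ is a constant multiple of $|\Psi_s|^2$. ∎

For $2\le j\le N$, put $y_j=(x_1,\dots,x_{N-j})$, and let $z=y_2$. Let $\hat\sigma\in H_s$ vanish on $z$ and satisfy $\|\hat\sigma\|_s=1$. Given $(s,z)$, the point $x_{N-1}$ has law $|\hat\sigma|^2m_s$.

Given $(s,y_j)$, the other $j-1$ points have the Slater density of the subspace of $H_s$ that vanishes on $y_j$. By Lemma 8, if $r\in L^2(m_s)$ is determined by $(s,y_j)$, then
$$
\mathbb E\big[|\langle\hat\sigma,r\rangle_s|^2\,\big|\,s,y_j\big]\le\frac{\|\Pi r\|_s^2}{j-1},\qquad\text{with equality for }j=N. \tag{B.1}
$$

For bounded real mean-zero $g$, put $\xi_g=\nabla Gg$ and $r_g=\nabla_{\xi_g}s|_{Z_s}$. The Poincaré–Lelong formula, and the identity $\bar\partial(t/s)\,\mu=t\,\overline{\nabla s}\,m_s$ for $t\in V$, give
$$
\langle r_g,r_f\rangle_s=k\int(\omega+i\partial\bar\partial\varphi_s)(\xi_g,\bar\xi_f)\,d\mu,\qquad\int g\,\frac ts\,d\mu=\langle t,r_g\rangle_s . \tag{B.2}
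$$
In particular,
$$
\|r_g\|_s^2\le k\int|\xi_g|^2(\Delta\varphi_s+n)\,d\mu\le Ck\|g\|_\infty^2 . \tag{B.3}
$$

### B.2 The increments

On $X^N$, define the symmetric function $\Phi=k^{-1}\log|\det(S_\alpha(x_i))|^2$. As a function of one variable, $\Phi$ is a constant plus $\varphi_s$, where $s$ vanishes at the other $N-1$ points.

For $y\in X^{N-j}$ and real mean-zero $g,f$, set
$$D_y(g,f)=-\int\Phi(y,w_1,\dots,w_j)\,g(w_1)f(w_2)\,d\mu^{\otimes j}(w),$$
and write $D_j=D_{y_j}$. By Lemma 6, this form defines a symmetric operator of norm at most $C$ on mean-zero $L^2$ functions. By definition, $D_j=\mathbb E[D_2\mid y_j]$.

Write $U_g=\langle\varphi_k,g\rangle$. Then $\mathbb E[U_g\mid y,x]-\mathbb E[U_g\mid y]=-D_yg(x)$. This gives the martingale decomposition
$$
U_g-\mathbb EU_g=-\sum_{j=2}^ND_jg(x_{N-j+1}),\qquad\|D_jg\|_\infty\le C\|g\|_\infty . \tag{B.4}
$$

**Lemma 10.** For bounded real mean-zero $g,f$,
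$$D_2(g,f)=k^{-1}\operatorname{Re}\mathbb E\big[\langle\hat\sigma,r_g\rangle_s\overline{\langle\hat\sigma,r_f\rangle_s}\,\big|\,z\big].$$

*Proof.* Let $s_1,s_2$ be an orthonormal basis of the sections vanishing on $z$, and put $b^2=|s_1|^2+|s_2|^2$. Their pencil is a round sphere. Let $dw$ be its normalized area, let $d$ be the chordal distance scaled to diameter one, and let $s_w$ be a unit section representing $w$. If $w(x)$ is the member through $x$, then
$$|s_w(x)|=b(x)\,d(w,w(x)),\qquad|s_1(x)s_2(x')-s_2(x)s_1(x')|=b(x)b(x')\,d(w(x),w(x')).$$

Put $p_g(w)=\int g(x)\log d(w,w(x))^2\,d\mu(x)$. This function is continuous, and it lies in $H^1$ by Lemma 7 applied to the contributions of $g_+$ and $g_-$. Since $\Delta_w\log d(w,w')^2=\delta_{w'}-1$,
$$kD_2(g,g)=-\int p_g\,\Delta p_g\,dw=\int|\nabla p_g|^2dw .$$

Let $\sigma$ be a unit member of the pencil orthogonal to $s=s_w$. Differentiating along $s+\epsilon\sigma$ and using (B.2) gives
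$$|\nabla p_g(w)|=\Big|\int g\,\frac\sigma s\,d\mu\Big|=|\langle\sigma,r_g\rangle_s|.$$

The set $\{w:|s_w(x)|<\epsilon\}$ has area $\epsilon^2/b(x)^2$, and $b=|\sigma|$ on $Z_s$. So the coarea formula shows that $w(x_{N-1})$ has conditional law $\|\sigma\|_s^2\,dw$. Since $\hat\sigma=\sigma/\|\sigma\|_s$, the case $f=g$ follows. Polarization gives the rest. ∎

For an event $A$ depending only on $s$, define
$$D_j^A(g,f)=k^{-1}\operatorname{Re}\mathbb E\big[\mathbf 1_A\langle\hat\sigma,r_g\rangle_s\overline{\langle\hat\sigma,r_f\rangle_s}\,\big|\,y_j\big].$$
These forms are nonnegative, and $D_j=D_j^A+D_j^{A^c}$. The proof above also gives
$$D_2^A(g,g)=k^{-1}\int_A|\nabla p_g|^2dw . \tag{B.5}$$
From (B.1) and (B.3),
$$
D_j^A(g,g)\le\frac{\mathbb E[\mathbf 1_A\|r_g\|_s^2\mid y_j]}{k(j-1)}\le\frac{C\|g\|_\infty^2}j,\qquad\mathbb ED_j^A(g,g)\le\frac{C\,\mathbb P(A)\|g\|_\infty^2}N . \tag{B.6}
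$$
In the first chain of inequalities, $g$ may depend on $y_j$.

## Appendix C. A priori bounds and the proof of Proposition 5

### C.1 The variance up to logarithms

**Lemma 11.** For bounded real mean-zero $g$,
$$k^{-1}\|r_g\|_s^2\le C\big(\langle g,Gg\rangle+\delta_s\log N\,\|g\|_2^2+N^{-20}\|g\|_\infty^2\big).$$

*Proof.* Let $\tau=N^{-80}$, $\psi=e^{\tau\Delta}\varphi_s$ and $f=|\xi_g|$. The $C^{1/2}$ norm of $f^2$ is at most $C\|g\|_\infty^2$. So replacing $\varphi_s$ by $\psi$ in the integral in (B.3) costs at most $C\tau^{1/4}\|g\|_\infty^2$.

The heat kernel is at most $C\tau^{-n}$. Lemma 6 and Jensen's inequality therefore give $\operatorname{osc}\psi\le\rho:=C\delta_s\log N$. Apply Lemma 7 to $\sup\psi-\psi$, with $A=n$ and threshold $\rho$:
$$\int f^2\Delta\psi\,d\mu\le2\|\nabla f\|_2\,\|f\nabla\psi\|_2\le C\big(\rho\|\nabla f\|_2^2+\|f\|_2^2\big).$$
Finally, $\|\nabla f\|_2\le C\|g\|_2$ and $\|f\|_2^2=\langle g,Gg\rangle$. ∎

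Take $f=D_jg$. Then $\|f\|_2^4=D_j(g,f)^2\le D_j(g,g)D_j(f,f)$. Bound the last factor using (B.4), (B.6) and Lemma 11, and solve the resulting quadratic inequality:
$$
\|D_jg\|_2^2\le\frac{C\log N}jD_j(g,g)+CN^{-10}\|g\|_\infty^2\le\frac{C\log N}{j^2}\|g\|_\infty^2 . \tag{C.1}
$$
Sum the first bound over the remaining increments, using $\mathbb E[D_l\mid y_j]=D_j$ for $l\le j$. This gives
$$
\operatorname{Var}(U_g\mid y_j)\le Cj^{-1}\log^2\!N\,\|g\|_\infty^2 . \tag{C.2}
$$

### C.2 The mean

**Lemma 12.** $\|\mathbb E\varphi_k\|_1\le Ck^{-c}$.

*Proof.* Hadamard's inequality and (F1) give $\Phi\le(N/k)\log(2N)$. We first prove the complementary bound
$$\int\Phi\,d\mu^{\otimes N}\ge-CNk^{-c}. \tag{C.3}$$
As in Berman (2017), the idea is to apply a submean inequality near configurations where the determinant is large.

Let $Q=e^{k\Phi}\mu^{\otimes N}/N!$ be the determinantal process of $V$. Nonnegativity of relative entropy gives $\int\Phi\,dQ\ge0$. The Laplacian of $\Phi$ on $X^N$ is at least $-nN$, so $\int\Phi\,dQ_t\ge-nNt$.

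Let $\eta$ be the empirical measure of $N$ points drawn from either $Q$ or $\mu^{\otimes N}$. By (F1) and the variance formula for a determinantal projection process, $\eta(e_a)$ has mean $O(1/k)$ and variance at most $2/N$. Heat smoothing then gives, for a suitable $\tau$,
$$\mathbb EW_1(\eta,\mu)\le C\sqrt\tau+C\tau^{-n/2}(N^{-1/2}+k^{-1})\le Ck^{-c}.$$
Match two such samples optimally and relabel them by a common uniform permutation. This shows $W_2^2(Q,\mu^{\otimes N})\le CNk^{-c}$. The Ricci lower bound of $X^N$ does not depend on $N$, so (F4) gives $\mathrm{KL}(Q_t\|\mu^{\otimes N})\le CNk^{-c}/t$.

Under $\mu^{\otimes N}$, each martingale increment of $\Phi$ is an average of functions $\varphi_s$, evaluated at the new point. By Lemma 6, for $0<\beta\le c$,
$$\log\int e^{\beta\Phi}d\mu^{\otimes N}\le\beta\int\Phi\,d\mu^{\otimes N}+C\beta^2N.$$
The entropy inequality applied to $Q_t$ now yields
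$$N^{-1}\int\Phi\,d\mu^{\otimes N}\ge-nt-C\beta-Ck^{-c}/(\beta t).$$
Taking $t=\beta=k^{-c/3}$ proves (C.3).

Next let $g$ be smooth and mean-zero, with $\|g\|_\infty\le1$. For $|t|\le1/2$, put
$$F(t)=N^{-1}\int\Phi\,d\big((1+tg)\mu\big)^{\otimes N}.$$
Then $F'(0)=\mathbb EU_g$. Also, $-F''(t)$ is $N-1$ times the expectation of $D_2(g,g)$ for points drawn from $(1+tg)\mu$. The proofs of Lemmas 9 and 10 apply to this law, with $m_s$ replaced by $(1+tg)m_s$ and $r_g$ by $r_g/(1+tg)$. Hence (B.1) and (B.3) give $F''\ge-C$.

It follows that $tF'(0)-Ct^2\le F(t)-F(0)\le Ck^{-c}$. Optimize over $t$ and take the supremum over $g$. ∎

### C.3 Conditional convergence

**Lemma 13.** For each $\beta\in(0,1)$ there is $c_\beta>0$ such that, for all $p\ge4$ and $k^\beta\le j\le N$,
$$\big\|\,\mathbb E[\|\varphi_k\|_1\mid y_j]\,\big\|_{L^p(\mathbb P)}\le C_{p,\beta}\,k^{-c_\beta}.$$

*Proof.* Let $y\in X^{N-l}$, and let $s(y,w)$ be the section through $y$ and $w\in X^{l-1}$. By symmetry,
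$$D_yg(x)=-\int\varphi_{s(y,w)}(x)\,\frac1{l-1}\sum_ig(w_i)\,d\mu^{\otimes(l-1)}(w).$$
Cauchy–Schwarz in $w$ and Lemma 6 give $\|D_lg\|_p\le C_pl^{-1/2}\|g\|_\infty$. Combining this with (C.1) and (F5),
$$\|\mathbb E[U_g\mid y_j]-\mathbb EU_g\|_{L^p(\mathbb P)}\le C_p\big((j^{-1}\log N)^{1/2}+j^{-1/4}\big)\|g\|_\infty .$$

By (C.2) and Lemma 12, $\mathbb E[|U_g|\mid y_j]$ therefore has $L^p(\mathbb P)$ norm at most $C_{p,\beta}k^{-c'}\|g\|_\infty$. The exponent $c'>0$ does not depend on $p$. Finally,
$$\|\varphi_k\|_1\le2n\tau+\sum_ae^{-\tau\lambda_a}|U_{e_a}|,\qquad\sum_ae^{-\tau\lambda_a}\|e_a\|_\infty\le C\tau^{-C}.$$
Choose $\tau$ to be a small negative power of $k$. ∎

The case $j=N$ is Proposition 5.

We can now fix $\gamma\in(0,1/2)$ such that $\mathbb P(\delta_s>k^{-\gamma})\le Ck^{-\gamma}$. Call $s$ *good* if $\delta_s\le k^{-\gamma}$, and *bad* otherwise. For a good unit section, (F1) and Lemma 6 show that $k^{-1}\log|s|^2$ differs from $\varphi_s$ by $O(k^{-\gamma})$. Hence
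$$
\int\exp\big(ck^{\gamma-1}\big|\log|s|^2\big|\big)\,d\mu\le C. \tag{C.4}
$$

## Appendix D. Holomorphic approximation along the hypersurface

This appendix proves the following statement, which identifies the constant in the variance.

**Proposition 14.** For real mean-zero $g,f$ with $C^2$ norms at most one,
$$\mathbb E\big|k^{-1}\langle\Pi r_g,\Pi r_f\rangle_s-\langle g,Gf\rangle\big|\le Ck^{-c}.$$

Put $\kappa_1=k^{1-\gamma/2}$ and $\kappa=k^{1-\gamma/4}$. For unit $s$, let $Z_s^\flat=\{x\in Z_s:|\nabla s(x)|<e^{-\kappa}\}$.

### D.1 The sample avoids nearly singular points

**Lemma 15.** The probability that $s$ is good and $x_{N-1}\in Z_s^\flat$ is negligible.

*Proof.* Fix $z$, and use the notation of Lemma 10. We may assume that the pencil has a good member. Then $\mu\{b<e^{-\kappa_1}\}$ is negligible by (C.4).

The Wronskian $W=s_1\nabla s_2-s_2\nabla s_1$ is holomorphic, and $|W(x)|=b(x)|\nabla s_{w(x)}(x)|$. So it suffices to show that the set
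$$E=\{x:\ w(x)\text{ is good},\ b(x)\ge e^{-\kappa_1},\ |W(x)|\le\sqrt{2N}e^{-\kappa}\}$$
has negligible measure.

Take $x_0\in E$, put $s=s_{w(x_0)}$, and let $\sigma$ be a unit member orthogonal to $s$. Choose coordinates centered at $x_0$ and a frame of $L$ whose weight vanishes to second order there. Let $\rho=(\kappa_1/k)^{1/2}$. On $B(0,7\rho)$, Hermitian norms and absolute values in this frame agree up to factors $e^{C\kappa_1}$.

The function $\chi=\min\{1,(-\kappa_1^{-1}\log|s|-1)_+\}$ is supported on a set of negligible measure, by (C.4). By Lemma 6 and Hölder's inequality, $\int(\chi+|\nabla\chi|)\,d\mu$ is negligible. Average over the circles $\{e^{i\theta}x\}$ with $x\in B(0,\rho)$. On one such circle we have $\chi<1$ throughout, that is, $|s|>e^{-2\kappa_1}$.

Let $W_*=\sup_{B(0,\rho)}|W|$. Since $|d(\sigma/s)|=|W|/|s|^2$, there is a constant $\alpha$ with $|\sigma-\alpha s|\le e^{C\kappa_1}W_*$ on this circle. At its center, $s=0$ and $|\sigma|=b(x_0)\ge e^{-\kappa_1}$. The maximum principle gives $W_*\ge e^{-C\kappa_1}$.

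Cauchy's estimates give $|W|\le e^{C\kappa_1}$ on $B(0,6\rho)$. Apply (F2) to the normalized function $\log|W|$. The proportion of $B(0,\rho)$ occupied by $E$ is then at most $Ce^{-c\kappa/\kappa_1}$. Since $E$ is covered by $O(\rho^{-2n})$ such balls, its measure is negligible. ∎

Let $(t_\alpha)$ be an orthonormal basis of $H_s$. By Lemma 9, the conditional expected number of sample points in $Z_s^\flat$ is $\sum_\alpha\|t_\alpha\mathbf 1_{Z_s^\flat}\|_s^2$. Call $s$ *regular* if it is good and this number is at most $1/k$.

Lemma 15 and Markov's inequality show that $s$ is regular with probability at least $1-Ck^{-\gamma}$. For regular $s$,
$$
\|t\mathbf 1_{Z_s^\flat}\|_s^2\le k^{-1}\|t\|_s^2\qquad\text{for all }t\in H_s. \tag{D.1}
$$

### D.2 Proof of Proposition 14

By (B.3), sections that are not regular contribute $O(k^{-\gamma})$. Fix a regular unit section $s$. Integrating by parts twice in (B.2) gives
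$$
k^{-1}\langle r_g,r_f\rangle_s=\langle g,Gf\rangle+O(k^{-\gamma}). \tag{D.2}
$$
It therefore suffices to find $t\in V$ with $\|t-r_g\|_s^2\le Ck^{1-c}$.

**Step 1: construction of $t$.** Put $v=Gg$, $\xi=\xi_g$, $M=k^{\gamma/8}$ and $a=M/k$. Define
$$[F]^2=a\int|F|^2|s|^{2a-2}d\mu .$$
By (F1) and (C.4),
$$\sup|s|^{2a}\le C,\qquad\int|s|^{-2a}d\mu\le C,\qquad\big\||s|^{2a}-1\big\|_1\le C/M .$$
As currents,
$$a^2|s|^{2a-2}\,i\nabla s\wedge\overline{\nabla s}=i\partial\bar\partial|s|^{2a}+M|s|^{2a}\omega .$$
Taking the trace, and separately testing on $(\xi,\bar\xi)$, gives
$$[\nabla s]^2\le Ck,\qquad[\nabla_\xi s]^2=k\big(\langle g,v\rangle+O(1/M)\big).$$

The curvature of $L^k$ is $k\omega$, so $\bar\partial(\nabla_\xi s+kvs)=(\bar\partial\xi)\cdot\nabla s$. The singular metric $h^k|s|^{2a-2}$ has curvature at least $M\omega$. By (F3) there is $F$ with $[F]^2\le Ck/M$ such that
$$t=\nabla_\xi s+kvs-F$$
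is holomorphic.

**Step 2: the pairing with $r_g$.** By Cauchy–Schwarz,
$$\Big\|\frac t{ks}-v\Big\|_1\le\frac{[\nabla_\xi s-F]}{k\sqrt a}\Big(\int|s|^{-2a}d\mu\Big)^{1/2}\le CM^{-1/2}.$$
So (B.2) gives
$$
\langle t,r_g\rangle_s=k\big(\langle g,v\rangle+O(M^{-1/2})\big). \tag{D.3}
$$

**Step 3: the norm of $t$ on $Z_s$.** The $L^2(\mu)$ norm of $t$ is at most $k^C$. Hence $s$, $t$ and their first two covariant derivatives are bounded by $k^C$.

Let $Z'=Z_s\setminus Z_s^\flat$, and let $T$ be the union of the normal discs of radius $R=e^{-10\kappa}$ over $Z'$. By the implicit function theorem, within distance $e^{-3\kappa}$ of a point of $Z'$, the divisor is a graph with second derivatives at most $e^{2\kappa}$. So the discs are disjoint, and the normal exponential map has Jacobian $1+O(e^{-\kappa})$. At a point $\exp_x(w)\in T$,
$$|s|=(1+O(e^{-\kappa}))\,|\nabla_ws(x)|,\qquad|t|\ge|t(x)|-e^{-9\kappa}.$$

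Integrate $a|s|^{2a-2}\mu$ over these discs. Because $(|\nabla s(x)|R)^{2a}=1+O(a\kappa)$ and $a\kappa=1/M$, the result is $(1+O(1/M))\,m_s$ on $Z'$. Also $m_s(Z')\le nke^{2\kappa}$, and $[kvs\mathbf 1_T]$ is negligible because $\mu(T)\le CkR^2$. Therefore
$$\|t\mathbf 1_{Z'}\|_s\le(1+C/M)\big([\nabla_\xi s]+[F]\big)+O(k^{-1}).$$
Together with (D.1), this gives $\|t\|_s^2\le k(\langle g,v\rangle+CM^{-1/2})$.

Expanding the square and using (D.2) and (D.3), we obtain $\|t-r_g\|_s^2\le CkM^{-1/2}$. ∎

## Appendix E. Proofs of Theorems 2–4

By (B.4) and orthogonality of martingale increments, the left side in Theorem 2 equals
$$
\sum_{j=2}^N\mathbb E\|D_jg-N^{-1}Gg\|_2^2 . \tag{E.1}
$$
Put $j_0=\lceil k^{\gamma/2}\rceil$. We treat separately the indices $j<j_0$, the high frequencies and the low frequencies.

### E.1 Controlling the last increments

**Lemma 16.** For every $j$, $\ \mathbb E\|D_jg\|_2^2\le Ck^{-\gamma}N^{-1}\|g\|_\infty^2$.

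*Proof.* By Jensen's inequality it suffices to take $j=2$. Fix $z$. For $f\ge0$ in $L^2$, define $p_f$ as in Lemma 10. The function $q=-p_f/k$ is continuous and nonnegative on the pencil, and $\Delta q\le\|f\|_1/k$.

At a good member of the pencil, (C.4) and $b^2\le2N$ give $q\le Ck^{-\gamma}\|f\|_2$. Lemma 7, with the constant test function, then gives
$$k\int_{\rm good}|\nabla q|^2dw\le Ck^{-\gamma}\|f\|_2^2.$$
Split a general $f$ into its positive and negative parts and use (B.5). This shows that $D_2^{\rm good}$ has operator norm at most $Ck^{-\gamma}$.

Since $0\le D_2^{\rm bad}\le D_2\le C$, it follows that
$$\|D_2g\|_2^2\le Ck^{-\gamma}D_2^{\rm good}(g,g)+CD_2^{\rm bad}(g,g).$$
Take expectations and apply (B.6). ∎

### E.2 Controlling the high frequencies

Let $P$ be the projection onto the span of the $e_a$ with $\lambda_a\le\Lambda$. Here $\Lambda=k^{c_0}$, and the small exponent $c_0>0$ will be chosen last.

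**Lemma 17.** $\ \mathbb E\|(1-P)D_jg\|_2^2\le C(\Lambda^{-1}+k^{-\gamma}\log N)(jN)^{-1}\|g\|_\infty^2$.

*Proof.* Assume $\|g\|_\infty=1$, and let $f=(1-P)D_jg$. Then $\langle f,Gf\rangle\le\|f\|_2^2/\Lambda$. For small $c_0$ we also have $\|f\|_\infty\le C\Lambda^C\le N$.

Write $\|f\|_2^2=D_j^{\rm good}(g,f)+D_j^{\rm bad}(g,f)$, and apply Cauchy–Schwarz to each form. By (B.6) and Lemma 11,
$$\|f\|_2^4\le\frac Cj\Big[(\Lambda^{-1}+k^{-\gamma}\log N)D_j^{\rm good}(g,g)+\log N\,D_j^{\rm bad}(g,g)\Big]\|f\|_2^2+CN^{-18}.$$
Solve for $\|f\|_2^2$, take expectations and use (B.6) again. ∎

### E.3 Controlling the low frequencies

**Lemma 18.** Let $g,f$ be real and mean-zero, with $C^2$ norms at most one. For $j_0\le j\le N$,
$$\mathbb E\big(D_j(g,f)-N^{-1}\langle g,Gf\rangle\big)^2\le\frac{Ck^{-c}}{jN}.$$

*Proof.* Put $\theta=\langle g,Gf\rangle$, and let $F(y)=D_y(g,f)$ for $y\in X^{N-j}$. By (B.6), $|F|\le C/j$. Lemma 10, the equality in (B.1) and Proposition 14 give
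$$
(N-1)\,\mathbb EF=\theta+O(k^{-c}). \tag{E.2}
$$
This settles the case $j=N$, so assume $j<N$.

**Step 1: one point has little effect on $F$.** For $y\in X^{N-j-1}$,
$$F(y,x)-D_y(g,f)=-\int\varphi_{s(y,w)}(x)\,\frac{\sum_{i\ne l}g(w_i)f(w_l)}{j(j-1)}\,d\mu^{\otimes j}(w).$$
The fraction has $L^2$ norm at most $C/j$, and Lemma 6 gives $\|\varphi_s\|_p\le C_p\delta_s$. By Cauchy–Schwarz, Minkowski and Jensen, the $L^p$ norm of the left side in $x$ is at most
$$C_p\,j^{-1}\,\mathbb E[\|\varphi_k\|_1\mid y_{j+1}=y]^{1/(n+1)}.$$
By Lemma 13, its $L^p$ norm in $(y,x)$ is at most $C_pk^{-2c_1}/j$. The exponent $c_1>0$ does not depend on $p$.

Let $F_1$ be the average of $F$ over all $(N-j)$-element subsets of $\{x_1,\dots,x_{N-1}\}$. Let $F_2$ be the corresponding average over subsets of $z$. Then $F_1-F_2$ is $(N-j)/(N-1)$ times an average of differences $F(y,x_{N-1})-F(y,x_i)$. Its $L^p(\mathbb P)$ norm is therefore at most $C_pk^{-2c_1}/j$ for every $p$. With $\eta=k^{-c_1}/j$,
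$$
\mathbb P(|F_1-F_2|>\eta)\ \text{ is negligible}. \tag{E.3}
$$

**Step 2: Lagrange interpolation.** Put $t=\Pi r_g$ and $t'=\Pi r_f$, and define
$$\alpha=\langle\hat\sigma,t'\rangle_s\,\frac{t(x_{N-1})}{\hat\sigma(x_{N-1})}.$$
Let $\hat\sigma_i\in H_s$ be nonzero and vanish at all sample points except $x_i$. Then $t=\sum_it(x_i)\hat\sigma_i/\hat\sigma_i(x_i)$. Pair this identity with $t'$. Since $F_1$ is symmetric, exchangeability and Proposition 14 give
$$
(N-1)\,\mathbb E[F_1\alpha]=\mathbb E[F_1\langle t,t'\rangle_s]=k\big(\theta\,\mathbb EF+O(k^{-c}/j)\big). \tag{E.4}
$$

On the other hand, $\mathbb E[\alpha\mid s,z]=\langle\hat\sigma,t'\rangle_s\langle t,\hat\sigma\rangle_s$. By Lemma 10 and the symmetry of $D_2$ in $z$,
$$
\operatorname{Re}\mathbb E[F_2\alpha]=k\,\mathbb E[F_2D_2(g,f)]=k\,\mathbb E[F(y_j)D_2(g,f)]=k\,\mathbb EF^2 . \tag{E.5}
$$
Also, $\mathbb E|\alpha|^2\le\mathbb E[\|t\|_s^2|\langle\hat\sigma,t'\rangle_s|^2]\le Ck^2/N$.

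**Step 3: inserting a phase.** For real $\vartheta$,
$$\mathbb E[e^{i\vartheta(F_1-F_2)}\alpha\mid s]=\mathbb E\Big[e^{-i\vartheta F_2}\langle\hat\sigma,t'\rangle_s\int t(x)\overline{\hat\sigma(x)}e^{i\vartheta F_1(z,x)}dm_s(x)\,\Big|\,s\Big].$$
The section $\Psi_se^{-i\vartheta F_1}$ is antisymmetric and has norm one. By Lemma 8, the inner integral has conditional second moment at most $\|t\|_s^2/(N-1)$. Cauchy–Schwarz, (B.1) and (B.3) give
$$\big|\mathbb E[e^{i\vartheta(F_1-F_2)}\alpha]\big|\le Ck/N\qquad\text{uniformly in }\vartheta .$$

Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi(u)=u$ on $[-1,1]$. Its Fourier transform is integrable, so Fourier inversion gives
$$\big|\mathbb E[\eta\,\chi((F_1-F_2)/\eta)\,\alpha]\big|\le Ck\eta/N .$$
By (E.3) and the bound on $\mathbb E|\alpha|^2$, replacing $\eta\chi((F_1-F_2)/\eta)$ by $F_1-F_2$ makes a negligible error.

Comparing (E.4) with (E.5), we conclude that
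$$(N-1)\,\mathbb EF^2=\theta\,\mathbb EF+O(k^{-c}/j).$$
Together with (E.2), this gives $\mathbb E(F-\theta/(N-1))^2\le Ck^{-c}/(jN)$. Replacing $N-1$ by $N$ preserves the bound. ∎

### E.4 Conclusion

*Proof of Theorem 2.* First suppose that $g=Pg$. By Lemma 16, the terms with $j<j_0$ contribute at most $Ck^{-\gamma/2}N^{-1}\|g\|_\infty^2$ to (E.1).

For $j\ge j_0$, apply Lemma 18 to every pair of eigenfunctions in the range of $P$, and add the bound of Lemma 17:
$$\mathbb E\|D_jg-N^{-1}Gg\|_2^2\le\frac C{jN}\big(\Lambda^Ck^{-c}+\Lambda^{-1}+k^{-\gamma}\log N\big)\|g\|_\infty^2 .$$
Here $c$ and $C$ do not depend on $c_0$. Choose $c_0$ so that $\Lambda^C\le k^{c/2}$. Summing over $j$ costs a factor $\log N$. So (E.1) is at most $Ck^{-c}N^{-1}\|g\|_\infty^2$, with a smaller $c$.

For general $g$, Sobolev embedding gives
$$\|Pg\|_\infty\le C\|g\|_{H^{n+2}},\qquad\|g-Pg\|_\infty\le C\Lambda^{-1/2}\|g\|_{H^{n+2}} .$$
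By (C.2) with $j=N$, the function $g-Pg$ contributes at most $C\Lambda^{-1}N^{-1}\log^2\!N\,\|g\|_{H^{n+2}}^2$. ∎

*Proof of Theorem 3.* Apply Theorem 2 to each $e_a$ and sum with weights $\lambda_a^{-r}$. By Weyl's law, $\sum_a\lambda_a^{n+2-r}<\infty$ for $r>2n+2$. Hence
$$\sqrt N(\varphi_k-\mathbb E\varphi_k)+N^{-1/2}\sum_iG(\delta_{x_i}-\mu)\longrightarrow0\quad\text{in }L^2(\mathbb P;H^{-r}).$$
The summands are independent, identically distributed, centered and bounded in $H^{-r}$, and they have the covariance of $\Gamma$. The Hilbert space central limit theorem gives the convergence in law.

The variance estimate follows from Theorem 2 and the triangle inequality in $L^2(\mathbb P)$. The Wasserstein estimate follows from Theorem 2 and the classical $O(\|Gg\|_\infty N^{-1/2})$ bound for independent bounded summands. ∎

*Proof of Theorem 4.* The Poincaré–Lelong formula gives
$$[Z_k]=\frac k{2\pi}(\omega+i\partial\bar\partial\varphi_k),\qquad\nu_k=(1+n^{-1}\Delta\varphi_k)\,\mu .$$
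Apply Theorem 3 with $g=g_\chi$ and with $g=\Delta f/n$. ∎

## References

R. J. Berman (2017). Large deviations for Gibbs measures with singular Hamiltonians and emergence of Kähler–Einstein metrics. *Comm. Math. Phys.* 354. arXiv:1609.05422.

R. J. Berman (2018). Determinantal point processes and fermions on polarized complex manifolds: bulk universality. In *Algebraic and Analytic Microlocal Analysis*. arXiv:0811.3341.

R. J. Berman (2019). Statistical mechanics of interpolation nodes, pluripotential theory and complex geometry. *Ann. Polon. Math.* 123. arXiv:1810.06939.

R. J. Berman (2023). Kähler–Einstein metrics and Archimedean zeta functions. In *European Congress of Mathematics*, EMS Press. arXiv:2112.04791.

S. G. Bobkov, I. Gentil and M. Ledoux (2001). Hypercontractivity of Hamilton–Jacobi equations. *J. Math. Pures Appl.* 80.

D. L. Burkholder (1973). Distribution function inequalities for martingales. *Ann. Probab.* 1.

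J.-P. Demailly (1982). Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète. *Ann. Sci. École Norm. Sup.* 15.

B. Guo (2026). Central limit theorems for common zeros via Bergman kernels. arXiv:2603.04588.

L. Hörmander (1990). *An Introduction to Complex Analysis in Several Variables*, 3rd edition. North-Holland.

B. Rider and B. Virág (2007). The noise in the circular law and the Gaussian free field. *Int. Math. Res. Not.*

B. Shiffman and S. Zelditch (2010). Number variance of random zeros on complex manifolds, II: smooth statistics. *Pure Appl. Math. Q.* 6. arXiv:0711.1840.

B. Shiffman, S. Zelditch and Q. Zhong (2011). Random zeros on complex manifolds: conditional expectations. *J. Inst. Math. Jussieu* 10. arXiv:1005.4166.

M. Shub and S. Smale (1993). Complexity of Bezout's theorem II: volumes and probabilities. In *Computational Algebraic Geometry*, Birkhäuser.

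M. Sodin and B. Tsirelson (2004). Random complex zeroes, I: asymptotic normality. *Israel J. Math.* 144.

G. M. Tuynman (1987). Quantization: towards a comparison between methods. *J. Math. Phys.* 28.

H. Wu (2026). Central limit theorem for energies of determinantal point processes on complex manifolds I. arXiv:2611.31229.

S.-T. Yau (1978). On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I. *Comm. Pure Appl. Math.* 31.

S. Zelditch (1998). Szegő kernels and a theorem of Tian. *Int. Math. Res. Not.*
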